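\documentclass{amsart}
\usepackage{amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle#1\rangle}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[The phase space of multi-centered black holes]{Degeneracy and topology of the phase space of multi-centered black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide whether the space of solutions of Denef's equations, with the two-form of de Boer, El-Showk, Messamah and Van den Bleeken, is symplectic for generic parameters, and whether it is K\"ahler. Both statements fail from four centers on. We classify the acyclic quivers for which they hold with arbitrary multiplicities of arrows. We also show that the suspension of any finite complex is a homotopy retract of a compact component of a solution space.
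\end{abstract}
\maketitle

\section{Introduction}
Denef \cite{denef_flows,denef_quivers} showed that the positions $x_1,\dots,x_n\in\bR^3$ of the constituents of a BPS bound state of black holes satisfy
\begin{equation}\label{eq:denef}
\sum_{j\ne i}\frac{\ga_{ij}}{r_{ij}}=c_i,\qquad i=1,\dots,n,
\end{equation}
where $x_{ij}=x_i-x_j$ and $r_{ij}=|x_{ij}|$. Here $\ga$ is the skew-symmetric integer matrix of pairings of the charges, and the $c_i$ are real numbers with sum zero. The same equations describe the Coulomb branch of the abelian quiver with $\ga_{ij}$ arrows from $i$ to $j$ whenever $\ga_{ij}>0$. Let $M(\ga,c)$ be the space of solutions modulo translations. De Boer, El-Showk, Messamah and Van den Bleeken \cite{deboer} equipped it with a closed, rotation invariant two-form. Up to a constant factor it is
\begin{equation}\label{eq:omega}
\om(\xi,\xi')=\sum_{i<j}\ga_{ij}\,\frac{x_{ij}\cdot(\xi_{ij}\times\xi'_{ij})}{r_{ij}^3},
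\qquad \xi_{ij}=\xi_i-\xi_j .
\end{equation}

They showed that $(M(\ga,c),\om)$ is toric K\"ahler for two centers, for three centers and for certain halo configurations, and they counted BPS states in these cases by K\"ahler quantization. They also pointed out that nothing guarantees the non-degeneracy of $\om$ in general \cite[\S4.1]{deboer}. The degenerations discussed there occur for special data, such as vanishing pairings or $c=0$. Non-degeneracy for generic $c$ has since become a standard assumption. It is stated in \cite{pioline}, and $M(\ga,c)$ is treated as a symplectic manifold in the work of Manschot, Pioline and Sen on wall-crossing \cite{mps_wall,mps_fixed} and in later papers such as \cite{beaujard}. Pioline and Raj \cite{pioline_raj} recently expressed $\om^{n-1}$ as a determinant. To our knowledge, it has remained undecided whether $\om$ is non-degenerate for generic $c$, and whether $M(\ga,c)$ is K\"ahler. In this paper we answer both questions.

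We call $c$ \emph{generic} if $\sum_{i\in I}c_i\ne0$ for all non-empty proper subsets $I$, and \emph{regular} if it is a regular value of the left hand side of \eqref{eq:denef}. For an acyclic quiver, the regular generic $c$ form an open dense set, and for such $c$ the space $M(\ga,c)$ is a compact manifold of dimension $2n-2$. Our first result is a classification.

\begin{theorem}\label{th:class}
Let $G$ be a connected simple graph with an acyclic orientation. Consider the quivers $\ga$ obtained by giving its edges positive integer multiplicities.
\begin{enumerate}
\item If the unoriented graph $G$ has no cycle of length at least four, then $\om$ is a K\"ahler form on $M(\ga,c)$ for every such $\ga$ and every regular generic $c$.
\item Otherwise, for some such $\ga$, there is a non-empty open set of regular generic $c$ for which $\om$ is degenerate at some point of $M(\ga,c)$.
\end{enumerate}
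\end{theorem}

For marginal wall-crossing \cite{mps_wall} one only needs charges $\alpha_i$ in a quadrant of a rank two lattice, with $c_i=\sum_j\ga_{ij}$. The form degenerates in this setting as well.

\begin{theorem}\label{th:marginal}
Let $(\alpha_1,\dots,\alpha_4)=((1,0),(0,1),(2,0),(0,3))$, and put $\ga_{ij}=\det(\alpha_i,\alpha_j)$ and $c_i=\sum_j\ga_{ij}$. Then $\om$ is degenerate at a smooth point of $M(\ga,c)$. The same holds for all sufficiently close quadruples of vectors in $\bR^2$.
\end{theorem}

One could still hope that $M(\ga,c)$ is K\"ahler for some other form. Our third result excludes this.

\begin{theorem}\label{th:kahler}
For every $n\ge4$ there are an acyclic quiver $\ga$ with $n$ vertices and a non-empty open set of regular generic $c$ such that $M(\ga,c)$ has a connected component $X$ with $H^1(X,\bR)\ne0$. The manifold $X$ admits no K\"ahler structure, and no rotation invariant symplectic form.
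\end{theorem}

By contrast, the Higgs branch of an acyclic abelian quiver with generic stability is a smooth projective toric variety. The construction behind Theorem \ref{th:kahler} also gives a universality theorem, in which we allow oriented cycles.

\begin{theorem}\label{th:univ}
Let $K$ be a non-empty finite simplicial complex. There are a quiver $\ga$ and a non-empty open set of $c$ such that the suspension $\Sigma K$ is a homotopy retract of a smooth compact connected component of $M(\ga,c)$.
\end{theorem}

In particular, every finitely generated abelian group is a direct summand of an integral homology group of such a component.

These results do not affect the fixed point formulas of \cite{mps_wall,mps_fixed}, since equivariant localization \cite{atiyah_bott} does not require non-degeneracy. They rule out a general extension of the K\"ahler quantization of \cite{deboer}. We study the equations \eqref{eq:denef} alone, as in quiver quantum mechanics, and impose no regularity condition on an associated space-time metric.

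Section \ref{sec:prelim} fixes notation and recalls two topological obstructions. In Section \ref{sec:laplace} we identify the kernel of $\om$ with that of a quaternionic graph Laplacian and prove the positive part of Theorem \ref{th:class}. In Section \ref{sec:degenerate} we construct degenerate points that persist under deformation, which gives the negative part and Theorem \ref{th:marginal}. In Section \ref{sec:neck} we deform a singular three-center solution space and prove Theorem \ref{th:kahler}. Theorem \ref{th:univ} is proved in Section \ref{sec:univ}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Solution spaces}
We allow $\ga$ to be any real skew-symmetric matrix. Since $M(N\ga,Nc)=M(\ga,c)$ for $N>0$, an example with rational $\ga$ gives an example with integer $\ga$. The graph of $\ga$ has an edge $\{i,j\}$ whenever $\ga_{ij}\ne0$. We call $\ga$ acyclic if, after renumbering, $\ga_{ij}\ge0$ for all $i<j$.

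Let $\Conf(\ga)\subset(\bR^3)^n/\bR^3$ be the set of configurations with $r_{ij}>0$ for all edges, and let $\bR^n_0\subset\bR^n$ be the space of vectors with sum zero. Define
$$U=U^\ga:\Conf(\ga)\to\bR^n_0,\qquad U_i=\sum_j\ga_{ij}/r_{ij},$$
so that $M(\ga,c)=U^{-1}(c)$. A point is called regular if $dU$ is surjective there.

\begin{lemma}\label{lm:proper}
If $\ga$ is acyclic, then $U$ is proper over the set of generic $c$. In particular, the regular generic $c$ form an open dense subset of $\bR^n_0$.
\end{lemma}
\begin{proof}
Consider a sequence of configurations along which $U$ tends to a generic $c$. The identity $\sum_{i\le k}U_i=\sum_{i\le k<j}\ga_{ij}/r_{ij}$ has non-negative terms on the right, so the lengths of all edges are bounded away from zero. If the diameters were unbounded, then along a subsequence some non-empty proper set $I$ of centers would move infinitely far from its complement. This would give $\sum_{i\in I}c_i=0$. Hence a subsequence converges in $\Conf(\ga)$. The last claim follows from properness and Sard's theorem.
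\end{proof}

\subsection{Rotations and cohomology}
Let $e_1,e_2,e_3$ be the standard basis of $\bR^3$, put $e=e_3$, and let $T\subset\SO(3)$ be the group of rotations about $e$.

We use the following theorem of Blanchard \cite{blanchard} and Deligne \cite{deligne}. Consider a fiber bundle with a closed manifold as fiber and a simply connected base. If a real class of degree two on the total space restricts to a class satisfying hard Lefschetz on the fiber, then the real Leray--Serre spectral sequence degenerates at $E_2$.

The next proposition collects standard consequences. The argument for its second part goes back to Frankel \cite{frankel}.

\begin{proposition}\label{pr:obstruction}
Let $X$ be a compact connected component of $M(\ga,c)$ consisting of regular points.
\begin{enumerate}
\item If $X$ admits a K\"ahler structure, then $H^{\rm odd}(X,\bR)=0$.
\item If $X$ admits an $\SO(3)$-invariant symplectic form, then $H^{\rm odd}(X,\bZ)=0$.
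\end{enumerate}
\end{proposition}
\begin{proof}
The fixed points of $T$ are the configurations on a line parallel to $e$. At such a point $dU$ vanishes on transverse displacements, so it is an isomorphism on the $(n-1)$-dimensional space of axial displacements. Therefore $X^T$ is finite.

(1) We have $H^i(B\SO(3),\bR)=0$ for $1\le i\le3$. Hence every class in $H^2(X,\bR)$ extends to $H^2_{\SO(3)}(X,\bR)$, and thus to $H^2_T(X,\bR)$. Applying the above theorem to a K\"ahler class, we see that $H^*_T(X,\bR)\simeq H^*(X,\bR)\otimes H^*(BT,\bR)$ is free over $H^*(BT,\bR)$. By localization \cite{atiyah_bott} it embeds into $H^*_T(X^T,\bR)$, which vanishes in odd degrees.

(2) A symplectic action of $\SO(3)$ is Hamiltonian. As $X^T$ is finite, the moment map of $T$ is a Morse function, and all its indices are even.
\end{proof}

\section{The quaternionic Laplacian}\label{sec:laplace}
We identify $\bR^3$ with the imaginary quaternions. For $x\in\Conf(\ga)$ put
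$$w_{ij}=w_{ji}=\ga_{ij}x_{ij}/r_{ij}^3\in\bH.$$
On the right $\bH$-module $\bH^n/\bH$ define the skew-Hermitian form
\begin{equation}
L(f,f')=\sum_{i<j}\bar f_{ij}\,w_{ij}\,f'_{ij},\qquad f_{ij}=f_i-f_j.
\end{equation}
Written with Pauli matrices, this is, up to a constant, the matrix whose determinant is related to $\om^{n-1}$ in \cite[Appendix A]{pioline_raj}. We need the corresponding statement about kernels.

\begin{proposition}\label{pr:kernel}
At a regular point $x\in M(\ga,c)$, the kernel of $\om$ on $T_xM(\ga,c)$ is isomorphic to the kernel of $L$.
\end{proposition}
\begin{proof}
Write $f=\tau+\xi$ and $f'=\tau'+\xi'$, with $\tau,\tau'$ real and $\xi,\xi'$ imaginary. We have $\tau\cdot dU(\xi')=-\sum_{i<j}\tau_{ij}\,w_{ij}\cdot\xi'_{ij}$, and therefore
\begin{align*}
\re L(f,f')&=-\sum_{i<j}w_{ij}\cdot(\xi_{ij}\times\xi'_{ij}+\tau_{ij}\xi'_{ij}-\tau'_{ij}\xi_{ij})\\
&=-\om(\xi,\xi')+\tau\cdot dU(\xi')-\tau'\cdot dU(\xi).
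\end{align*}
The forms $L$ and $\re L$ have the same kernel, because $L$ is $\bH$-linear in $f'$. So $f$ lies in this kernel if and only if $dU(\xi)=0$ and $\om(\xi,-)=\tau\cdot dU$. As $dU$ is surjective, a covector vanishes on $\ker dU$ precisely when it equals $\tau\cdot dU$ for some $\tau\in\bR^n/\bR$, and this $\tau$ is unique. Thus $f\mapsto\xi$ is the required isomorphism.
\end{proof}

Suppose that the graph of $\ga$ is connected and has exactly one cycle, with vertices $1,\dots,m$ in cyclic order. With indices modulo $m$, we put
\begin{equation}\label{eq:S}
v_k=x_k-x_{k+1},\qquad a_k=\frac{\ga_{k,k+1}}{|v_k|},\qquad S(x)=\sum_{k=1}^m\frac{v_k}{a_k}=-\sum_{k=1}^m w_{k,k+1}^{-1}.
\end{equation}

\begin{lemma}\label{lm:cycle}
In this situation $L$ is degenerate if and only if $S(x)=0$. Its kernel is then spanned over $\bH$ by the vector $f$ with $f_{ij}=0$ on the edges outside the cycle and $f_{k,k+1}=w_{k,k+1}^{-1}$.
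\end{lemma}
\begin{proof}
A vector $f$ lies in the kernel if and only if $\sum_jw_{ij}f_{ij}=0$ for all $i$, that is, if $w_{ij}f_{ij}$ is a circulation. A circulation vanishes outside the cycle and has a constant value $h\in\bH$ along it. The differences $f_{k,k+1}=w_{k,k+1}^{-1}h$ come from a vector $f$ exactly when their sum $-S(x)h$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:class}(1)]
A $2$-connected graph with at least four vertices contains a cycle of length at least four. So every block $B$ of $G$ is an edge or a triangle. For $i\in B$, let $c^B_i$ be the sum of $c$ over the component of $i$ in the graph obtained by deleting the edges of $B$. Then $c^B$ is generic. The space $\Conf(\ga)$, the equations \eqref{eq:denef} and the form $\om$ all split over the blocks, and
$$M(\ga,c)=\prod_BM(\ga|_B,c^B).$$
If this product is non-empty, then every $c^B$ is regular. Hence it suffices to treat one block. An edge gives a sphere with a non-zero multiple of the area form.

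For a triangle, suppose that $S(x)=0$. If $x$ is not collinear, then $\sum v_k=0$ is the only linear relation among the $v_k$. So $a_1=a_2=a_3$ and $c=0$, which is excluded. If $x$ is collinear, say along $e$, then the kernel vector $fe$ is real and non-zero. By the proof of Proposition \ref{pr:kernel} it annihilates the image of $dU$, contrary to regularity. Therefore $\om$ is symplectic, and the action of $T\subset\SO(3)$ is Hamiltonian. A compact connected symplectic four-manifold with a non-trivial Hamiltonian circle action has a compatible K\"ahler structure \cite[\S7]{karshon}; see also the toric description in \cite{deboer}.
\end{proof}

\section{Persistent degenerate points}\label{sec:degenerate}
Let $\la_1,\dots,\la_4$ be distinct non-zero real numbers, and put $\pi_p=\prod_{q\ne p}(\la_p-\la_q)$. Lagrange interpolation gives
\begin{equation}\label{eq:lagrange}
\sum_p\frac{\la_p^j}{\pi_p}=0\quad(j=0,1,2),\qquad
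\sum_p\frac1{\la_p\pi_p}=-\frac1{\la_1\la_2\la_3\la_4}.
\end{equation}
Let $V(\la)=V_0+\la V_1$, where $V_0,V_1\in\bR^3$ are linearly independent.

\begin{proposition}\label{pr:persistent}
Let the graph of $\ga^0$ be connected with exactly one cycle, and let $x^0$ be a configuration of pairwise distinct points. Assume that the numbers $a_k$ in \eqref{eq:S} take exactly the values $\la_1,\dots,\la_4$. Assume also that, for each $p$, the vectors $v_k$ with $a_k=\la_p$ are parallel to $V(\la_p)$ and have sum $\la_pV(\la_p)/\pi_p$.

Then, for all $(\ga,c)$ close to $(\ga^0,U^{\ga^0}(x^0))$, the form $\om$ is degenerate at a regular point of $M(\ga,c)$. The graph of $\ga$ may have more edges than that of $\ga^0$.
\end{proposition}
\begin{proof}
We have $S(x^0)=0$ by \eqref{eq:lagrange}. We first show that $(U^{\ga^0},S)$ is a submersion at $x^0$. Suppose that $\tau\cdot dU+\eta\cdot dS=0$ with $\tau\in\bR^n$ and $\eta\in\bR^3$. The edge vectors vary freely subject to $\sum v_k=0$. Hence $\tau_{ij}=0$ on the edges outside the cycle, and there is $\zeta\in\bR^3$ such that
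\begin{equation}\label{eq:multiplier}
\tau_{k,k+1}\,\frac{a_kv_k}{|v_k|^2}
=\frac1{a_k}\Big(\eta+\frac{\eta\cdot v_k}{|v_k|^2}\,v_k\Big)+\zeta
\qquad\text{for all }k.
\end{equation}
In particular, $\eta+a_k\zeta$ is parallel to $v_k$. The quadratic polynomial $(\eta+\la\zeta)\times V(\la)$ thus has four zeros and vanishes identically. Comparing coefficients gives $\eta=\mu V_0$ and $\zeta=\mu V_1$ for some $\mu\in\bR$. Now take the scalar product of \eqref{eq:multiplier} with $v_k/a_k$ and sum over $k$. By \eqref{eq:lagrange},
$$0=\sum_k\tau_{k,k+1}=2\eta\cdot\sum_k\frac{v_k}{a_k^2}+\zeta\cdot S(x^0)
=-\frac{2\mu|V_0|^2}{\la_1\la_2\la_3\la_4}.$$
So $\eta=\zeta=0$ and $\tau$ is constant, as claimed.

Let $f$ be the kernel vector of Lemma \ref{lm:cycle} at $(x^0,\ga^0)$, and let $E$ be an $\bH$-linear complement of $f\bH$. For $(x,\ga)$ near $(x^0,\ga^0)$, the form $L$ depends smoothly on $(x,\ga)$ and is non-degenerate on $E$. So there is a unique $\tilde f\in f+E$ orthogonal to $E$, and $L$ is degenerate if and only if the imaginary quaternion $\psi(x,\ga)=L(\tilde f,\tilde f)$ vanishes. At $(x^0,\ga^0)$ the vector $\tilde f=f$ lies in the kernel, so
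$$d_x\psi=(d_xL)(f,f)=-\sum_kw_{k,k+1}^{-1}\,dw_{k,k+1}\,w_{k,k+1}^{-1}=-dS.$$
Thus $(U,\psi)$ is a submersion in the variable $x$. By the implicit function theorem, for all nearby $(\ga,c)$ there is a regular point with $U^\ga(x)=c$ and $\psi(x,\ga)=0$. Proposition \ref{pr:kernel} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:class}(2)]
Choose a connected spanning subgraph of $G$ with exactly one cycle, of length at least four. Divide the edges of the cycle into four non-empty classes, such that the edges of each class point the same way around the cycle. Choose distinct $\la_p$, positive for the classes oriented $k\to k+1$ and negative for the others. For an edge $\{k,k+1\}$ in the class $p$ put
$$v_k=\theta_k\la_pV(\la_p)/\pi_p,\qquad \ga^0_{k,k+1}=\la_p|v_k|,$$
where the $\theta_k>0$ sum to one over each class. By \eqref{eq:lagrange} the $v_k$ form a closed polygon.

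Its vertices are distinct for general $\theta$. Indeed, consider the sum of the $v_k$ over a proper arc. If the arc contains some but not all edges of a class, this sum is a non-constant affine function of $\theta$. Otherwise it is, up to sign, a sum of one or two of the pairwise independent vectors $\la_pV(\la_p)/\pi_p$.

Place the remaining centers at further distinct points, and give the remaining edges of the subgraph multiplicity one. Now apply Proposition \ref{pr:persistent} to a rational matrix $\ga$ near $\ga^0$ with graph $G$ and the given orientation. By Lemma \ref{lm:proper}, the resulting open set of $c$ contains a non-empty open set of regular generic values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:marginal}]
The graph is a cycle of length four. The numbers $\ga_k=\ga_{k,k+1}$ are $1,-2,6,-3$, and $c_k=\ga_k-\ga_{k-1}$, so $c=(4,-3,8,-9)$ is generic. Put $\la_k=\ga_k+t$ with $t\in[\frac25,\frac12]$. Then $(\pi_k)=(-60,24,360,-36)$. Define $\rho_k=|\ga_k\pi_k|/\la_k^2$ and
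$$F(t)=\sum_k\frac{\rho_k^2}{\pi_k}
=-\frac{60}{(1+t)^4}+\frac{96}{(2-t)^4}+\frac{12960}{(6+t)^4}-\frac{324}{(3-t)^4}.$$
We have
$$F(\tfrac25)<-15.6+14.7+7.8-7<0,\qquad F(\tfrac12)>-12+18+7-9>0,$$
so we can fix $t\in[\frac25,\frac12]$ with $F(t)=0$. On this interval
$$240\le9\rho_1\le276,\qquad 204\le4\rho_3\le211,\qquad 79\le5\rho_4\le87,$$
and these three numbers satisfy the strict triangle inequalities. Since $9\la_1=4\la_3+5\la_4$, there is $V(\la)=V_0+\la V_1$, with $V_0,V_1$ independent, such that $|V(\la_k)|=\rho_k$ for $k=1,3,4$. The function $|V|^2$ is quadratic, so \eqref{eq:lagrange} and $F(t)=0$ imply $|V(\la_2)|=\rho_2$.

The vectors $v_k=\la_kV(\la_k)/\pi_k$ form a closed quadrilateral with distinct vertices, and $|v_k|=\ga_k/\la_k$. Hence $a_k=\la_k$ and $U_k=\la_k-\la_{k-1}=c_k$. Both claims now follow from Proposition \ref{pr:persistent}.
\end{proof}

\section{Deformation of a singular solution space}\label{sec:neck}
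Consider three centers $A,B,C$ with
$$\ga^0_{CA}=8,\qquad\ga^0_{CB}=2,\qquad\ga^0_{AB}=1$$
and parameters $(c_A,c_B,c_C)=(-3,-3,6)$. The solutions are the triangles with sides
$$r_{AB}=\frac1{1+s},\qquad r_{BC}=\frac2{2-s},\qquad r_{AC}=\frac8{4+s}.$$
They form a compact space $M_3$ by Lemma \ref{lm:proper}. We have
\begin{equation}\label{eq:neck}
r_{AB}+r_{BC}-r_{AC}=D_0(s):=\frac{9s^2}{(1+s)(2-s)(4+s)}.
\end{equation}
Thus the parts $s>0$ and $s<0$ of $M_3$ touch along the collinear configurations with $s=0$. We will add centers whose positions open or close the passage between these parts.

Fix $\rho>0$ smaller than a quarter of the minimal side length on $M_3$. Add a finite set $J$ of centers, called satellites. Each $a\in J$ is attached to one hub $H(a)\in\{B,C\}$ by $\ga^0_{H(a),a}=1$, and has $c^0_a=-1/\rho$. This divides the centers into three clusters, those of $A$, $B$ and $C$. Choose $c^0_A,c^0_B,c^0_C$ so that the sums of $c^0$ over the clusters are $-3,-3,6$. Then
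$$M^0:=M(\ga^0,c^0)=M_3\times P,\qquad P=(S^2)^J,$$
where the satellite $a$ has position $x_{H(a)}+\rho u_a$ with $u_a\in S^2$. Fix a compact, rotation invariant neighborhood $\cO$ of $M^0$ in $\Conf(\ga^0)$ on which centers from different clusters are distinct. For $u\in P$, let $x(u)\in M^0$ be the configuration with $x_A=-e$, $x_B=0$, $x_C=e$ and satellite directions $u$.

Let $\beta$ be a skew-symmetric matrix supported on pairs of centers from different clusters, and let $b^0\in\bR^n_0$. Put $h_i=1,0,\frac12$ on the clusters of $A,B,C$, respectively. Define a $T$-invariant function on $P$ by
\begin{equation}\label{eq:g}
g(u)=\sum_{i<j}\frac{(h_i-h_j)\beta_{ij}}{r_{ij}(x(u))}-\sum_ih_ib^0_i.
\end{equation}

\begin{proposition}\label{pr:neck}
Let $K$ be a non-empty subcomplex of a simplex $\Delta$. Suppose that we are given
\begin{enumerate}
\item a $T$-invariant open set $W\subset P$ containing $\{g\ge0\}$;
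\item a $T$-invariant continuous map $\varphi:W\to K$;
\item a continuous map $\sigma:\Delta\to P$ with $g>0$ on $\sigma(K)$ and $\varphi\circ\sigma|_K=\mathrm{id}$.
\end{enumerate}
Then, for all small $\eps>0$ and all $b$ close to $b^0$, the compact set
$$M'=M(\ga^0+\eps\beta,\,c^0+\eps b)\cap\cO$$
is open in $M(\ga^0+\eps\beta,c^0+\eps b)$, and $\Sigma K$ is a homotopy retract of one of its connected components.
\end{proposition}
\begin{proof}
On $\cO$ the equations read $U^{\ga^0}(x)=c^0-\eps Y(x)$, where $Y=U^\beta-b$ is smooth and bounded. For small $\eps$ they have no solution on the boundary of $\cO$. This proves openness.

Define $s$ on $\cO$ by $r_{AC}=8/(4+s)$. For $y\in\bR^n_0$, write $y(C)$ for the sum of $y$ over the cluster of $C$. The equation $U^{\ga^0}=c^0-\eps y$ is equivalent to
\begin{equation}\label{eq:lengths}
r_{AB}=\frac1{1+s-\eps y_A},\quad r_{BC}=\frac2{2-s-\eps y(C)},\quad
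r_{a,H(a)}=\frac{\rho}{1+\eps\rho y_a}\quad(a\in J).
\end{equation}
For $s$ near zero and bounded $y$, these lengths satisfy
\begin{equation}\label{eq:defect}
D:=r_{AB}+r_{BC}-r_{AC}=D_0(s)+\eps\Big(\frac{y_A}{(1+s)^2}+\frac{2y(C)}{(2-s)^2}\Big)+O(\eps^2).
\end{equation}
For $s=0$, $b=b^0$ and $y=Y(x(u))$, the bracket equals $g(u)$.

\emph{The retraction.} Rotate $x\in\cO$ so that $x_C-x_A$ points along $e$. The directions from the hubs to the satellites then define a point $u(x)\in P/T$. We claim that, for small $\eps$ and $b$ close to $b^0$, every $x\in M'$ with $s=0$ has $u(x)\in W/T$. Otherwise there is a sequence of counterexamples with $\eps\to0$ and $b\to b^0$. After rotating and passing to a subsequence, it converges to some $x(u)$ with $u\notin W$. By \eqref{eq:defect} we get $D/\eps\to g(u)<0$, which contradicts the triangle inequality.

Fix such $\eps$ and $b$. By compactness of $M'$ there is an arbitrarily small $\delta'>0$ such that $u(x)\in W/T$ for all $x\in M'$ with $|s|\le\delta'$. Realize $\Sigma K$ as the reduced suspension, a quotient of $[-1,1]\times K$, based at a vertex $t_0\in K$. We obtain a continuous map $R:M'\to\Sigma K$ by setting
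$$R(x)=[\,s/\delta',\ \varphi(u(x))\,]\quad\text{if }|s|\le\delta',$$
and sending all other points to the base point.

\emph{The section.} For $s$ near zero and $t\in\Delta$, and whenever $D\ge0$, define a configuration $x_\eps(s,t,y)$ as follows. It has $r_{AC}=8/(4+s)$ and the lengths \eqref{eq:lengths}. The vector $x_C-x_A$ points along $e$, the vector $x_B-x_A$ lies in the half-plane $\bR e+\bR_{\ge0}e_1$, and the satellite directions are $\sigma(t)$. For $\eps=0$ this is a point $x_0(s,t)\in M^0$, independent of $y$. Put $y^0(s,t)=U^\beta(x_0(s,t))-b^0$.

Since $g>0$ on $\sigma(K)$, there are $\delta,\kappa>0$ such that the bracket in \eqref{eq:defect} is at least $2\kappa$ whenever $|s|\le\delta$, $t\in K$ and $|y-y^0(s,t)|\le\kappa$. Let
$$\widehat K=([-\delta,\delta]\times K)\cup(\{\pm\delta\}\times\Delta).$$
We have $D_0\ge0$ and $D_0(\pm\delta)>0$. So, for small $\eps$, we have $D\ge\kappa\eps$ for all $(s,t)\in\widehat K$ and all $y\in\bR^n_0$ in the ball $|y-y^0(s,t)|\le\kappa$.

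By Heron's formula, the distance from $B$ to the line $AC$ is $\sqrt D$ times a smooth function of the side lengths. The configuration is a smooth function of this distance and of the lengths. As $D-D_0$ and $\partial_yD$ are $O(\eps)$, we obtain, uniformly in $s,t,y$,
$$x_\eps(s,t,y)-x_0(s,t)=O(\sqrt\eps),\qquad \partial_yx_\eps(s,t,y)=O(\sqrt\eps).$$
Hence, for small $\eps$ and $|b-b^0|\le\kappa/2$, the map $y\mapsto Y(x_\eps(s,t,y))$ is a contraction of the ball into itself. Its fixed point $y(s,t)$ depends continuously on $(s,t)$. Therefore
$$\iota:\widehat K\to M',\qquad \iota(s,t)=x_\eps(s,t,y(s,t)),$$
is well defined and continuous. It preserves $s$, and $u(\iota(s,t))$ is the orbit of $\sigma(t)$.

We may assume that $\delta'<\delta$. Then $R\circ\iota:\widehat K\to\Sigma K$ is the quotient map that collapses the two contractible caps $\{|s|\ge\delta'\}$ together with the arc $[-\delta',\delta']\times\{t_0\}$ joining them. This is a contractible subcomplex, so $R\circ\iota$ is a homotopy equivalence. Finally, $\widehat K$ is connected, so the image of $\iota$ lies in one component.
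\end{proof}

\begin{proof}[Proof of Theorem \ref{th:kahler}]
Attach $n-3$ satellites to $B$, and let $a$ be one of them. Put $\beta_{Aa}=1$, $\beta_{Ca}=2$, $b^0_A=2$ and $b^0_B=-2$, with no further couplings or shifts. The matrix $\ga^0+\eps\beta$ is acyclic, for the order $C,A,B$ followed by the satellites. We have
$$g(u)=\frac1{|e+\rho u_a|}+\frac1{|e-\rho u_a|}-2.$$
This equals $2/(1-\rho^2)-2>0$ at the poles $u_a=\pm e$, and $2/\sqrt{1+\rho^2}-2<0$ on the equator.

Let $\Delta$ be an interval and $K$ its boundary. Let $\sigma$ move $u_a$ along a meridian from pole to pole, keeping the other directions fixed. Let $W=\{u_a\cdot e\ne0\}$, and let $\varphi$ record the hemisphere containing $u_a$. Fix a small rational $\eps$. By Proposition \ref{pr:neck}, the circle $\Sigma K$ is a homotopy retract of a component $X$ for all $c$ in a non-empty open set. By Lemma \ref{lm:proper} we can shrink this set so that it consists of regular generic values. Then $H^1(X,\bR)\ne0$, and Proposition \ref{pr:obstruction} gives the remaining claims.
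\end{proof}

\begin{remark}
We do not decide whether the solution spaces of marginal wall-crossing, such as the one in Theorem \ref{th:marginal}, always carry some K\"ahler form other than $\om$.
\end{remark}

\section{Universality}\label{sec:univ}
To prove Theorem \ref{th:univ} we encode $K$ by linear equations between unit vectors, in the spirit of the universality theorem for linkages of Kapovich and Millson \cite{kapovich_millson}. We then realize a penalty function for these equations by the function \eqref{eq:g}.

By a linear equation on $(S^2)^N$ we mean an equation
$$\ell(u):=\ell_0e+\ell_1u_1+\dots+\ell_Nu_N=0$$
with real coefficients. Its solution set is $T$-invariant. After a barycentric subdivision we may assume that $K$ is a flag complex, contained in the standard simplex $\Delta$ on its vertices $1,\dots,m$. Thus $t\in\Delta$ lies in $K$ if and only if $t_kt_l=0$ for all non-edges $\{k,l\}$.

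\begin{lemma}\label{lm:linkage}
There are a set $Z\subset(S^2)^N$ defined by finitely many linear equations, a $T$-invariant continuous map $\varphi:Z\to K$, and a continuous map $\sigma:\Delta\to(S^2)^N$, such that $\sigma(K)\subset Z$ and $\varphi\circ\sigma|_K=\mathrm{id}$.
\end{lemma}
\begin{proof}
Let $y$ be a linear combination of $e$ and of unit vector variables. The conditions $|y|=1$ and $|y|\le1$ can be imposed by the linear equations $y=u'$ and $y=\frac12(u'+u'')$, respectively, with new unit vectors $u',u''$. Orthogonality of unit vectors $p,q$ is the condition $|(p+q)/\sqrt2|=1$.

Take unit vectors $p,q,u_1,\dots,u_m$ and impose the following conditions.
\begin{enumerate}
\item The vectors $p,q,e$ are pairwise orthogonal, and $u_k\perp q$ for all $k$.
\item $|u_k-e\cos\frac12-p\sin\frac12|\le2\sin\frac14$ for all $k$.
\item $|u_k+u_l-e|=1$ for all non-edges $\{k,l\}$.
\item $|\sum_k(u_k-e)-p|\le\frac34$.
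\end{enumerate}
The first two say that $u_k=e\cos\theta_k+p\sin\theta_k$ with $\theta_k\in[0,1]$. For such vectors
$$|u_k+u_l-e|^2=1+2(1-\cos\theta_k)(1-\cos\theta_l)+2\sin\theta_k\sin\theta_l,$$
so the third condition means $\theta_k\theta_l=0$. The fourth excludes $\theta=0$. Hence $\varphi=\theta/\sum_k\theta_k$ is a continuous $T$-invariant map $Z\to K$.

For $t\in\Delta$, define $\sigma(t)$ by $p=e_1$, $q=e_2$ and $\theta=t$. The fourth condition holds because $|u_k-e-t_kp|\le t_k^2/2$. For a condition $|y|=1$ we choose the auxiliary vector $y/|y|$, which is defined since $|y|\ge1$ on all of $\Delta$. For a condition $|y|\le1$ we have $y\perp e_2$, and we choose the auxiliary vectors $y\pm\sqrt{1-|y|^2}\,e_2$. These choices are continuous on $\Delta$ and satisfy all the equations for $t\in K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:univ}]
Attach satellites $1,\dots,N$ to $B$ and satellites $1',\dots,N'$ to $C$. Let $u_a$ be the direction of $a$, and let $v_a$ be the direction of $a'$ with its third coordinate negated. Write $z_a=u_a\cdot e$ and $z'_a=v_a\cdot e$. Define a scalar product on $\bR^3$ by
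$$\ang{\xi,\eta}=\xi_1\eta_1+\xi_2\eta_2+2\xi_3\eta_3,$$
with norm $\|\cdot\|$. From $|e+y|^{-1}=1-y_3+\frac12(3y_3^2-|y|^2)+O(|y|^3)$ we obtain, at the configuration with collinear hubs used in \eqref{eq:g},
\begin{align*}
r_{ab'}^{-1}-r_{aC}^{-1}-r_{Bb'}^{-1}+1&=\rho^2\ang{u_a,v_b}+O(\rho^3),\\
r_{aC}^{-1}+r_{aA}^{-1}-2&=\rho^2(3z_a^2-1)+O(\rho^3),\\
r_{a'B}^{-1}-4r_{a'A}^{-1}+1&=\tfrac14\rho^2(3z_a'^2-1)+O(\rho^3),\\
r_{aC}^{-1}-1&=\rho z_a+O(\rho^2),\\
r_{a'B}^{-1}-1&=\rho z'_a+O(\rho^2).
\end{align*}
The numbers $h_i$ differ on different clusters. So \eqref{eq:g} can be any constant plus any linear combination of inverse distances between different clusters. Consequently, for small $\rho$, any given linear combination of
\begin{equation}\label{eq:span}
1,\quad z_a,\quad z'_a,\quad z_a^2,\quad z_a'^2,\quad\ang{u_a,v_b}
\end{equation}
can be approximated uniformly on $P$ by a function \eqref{eq:g} with rational $\beta$.

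Let $\ell$ run over the equations of Lemma \ref{lm:linkage}, and put
$$\Phi=\Lambda\sum_a\|u_a-v_a\|^2+\sum_\ell\ang{\ell(u),\ell(v)}.$$
This is a linear combination of the functions \eqref{eq:span}, since $\|u_a\|^2=1+z_a^2$ and $\|v_a\|^2=1+z_a'^2$. Moreover,
$$2\ang{\ell(u),\ell(v)}=\|\ell(u)\|^2+\|\ell(v)\|^2-\|\ell(u)-\ell(v)\|^2.$$
So for large $\Lambda$ we have $\Phi\ge0$, and the zero set of $\Phi$ is the copy $\{u=v\in Z\}$ of $Z$ in $P$. We regard $\sigma$ as a map to $P$ by setting $v=u$.

A finite complex is an absolute neighborhood retract. Therefore $\varphi$ extends from $Z/T$ to a neighborhood in $P/T$, that is, to a $T$-invariant map on a $T$-invariant open set $W\supset Z$. Choose $\nu>0$ with $\{\Phi\le2\nu\}\subset W$. Then choose $\rho$, a rational $\beta$, and $b^0$ such that $|g-(\nu-\Phi)|<\nu$ on $P$. We obtain $\{g\ge0\}\subset W$ and $g>0$ on $Z$, so Proposition \ref{pr:neck} applies.

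Fix a small rational $\eps$ and put $\ga=\ga^0+\eps\beta$. For all $c$ in a non-empty open set, $\Sigma K$ is a homotopy retract of a compact component of $M(\ga,c)$ contained in $\cO$. The critical values of $U^\ga$ on the compact set $\cO$ form a closed set of measure zero, and outside this set the component is smooth. Clearing the denominators of $\ga$ finishes the proof.
\end{proof}

\end{document}
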